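\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\wH}{\widetilde{\mathcal H}}
\newcommand{\wG}{\widehat G}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bz}{\boldsymbol z}
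\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\bze}{\boldsymbol\zeta}

\begin{document}

\title[Cauchy kernel and analytic CST theorem]{The Cauchy kernel and the analytic Chevalley-Shephard-Todd Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite pseudoreflection group with basic polynomial map $\bt$, and let $\Omega\subseteq\C^n$ be a $G$-invariant domain. Biswas, Datta, Ghosh and Shyam Roy proved that every basis of the polynomial ring over its invariants is also a basis of $\OO(\Omega)$ over $\OO(\Omega)^G\cong\OO(\bt(\Omega))$. We give a short proof, which consists in making the denominator of the Cauchy kernel $G$-invariant. The only analytic tool is Cauchy's formula on a polydisc. The coefficients are obtained as integrals, and so come with estimates. These yield at once the realization of the reducing submodules $\PP_\varrho\HH$ of an analytic Hilbert module with $G$-invariant kernel as modules of $\C^{(\deg\varrho)^2}$-valued holomorphic functions on $\bt(\Omega)$.
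\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\C^n$ which is invariant under a finite pseudoreflection group $G$ of order $d$. The classical theorem of Chevalley, Shephard and Todd provides a polynomial map $\bt=(\theta_1,\ldots,\theta_n)$ and polynomials $p_1,\ldots,p_d$ such that each polynomial $f$ has a unique expansion
\begin{equation}\label{expansion}
f=p_1\,(g_1\circ\bt)+\cdots+p_d\,(g_d\circ\bt)
\end{equation}
with polynomial coefficients $g_j$. If $\HH$ is a Hilbert space of holomorphic functions on $\Omega$ with a $G$-invariant reproducing kernel, then each irreducible representation $\varrho$ of $G$ gives a subspace $\PP_\varrho\HH$ which reduces the multiplication tuple $\mathbf M_{\bt}=(M_{\theta_1},\ldots,M_{\theta_n})$. To describe $\mathbf M_{\bt}$ on these subspaces one needs \eqref{expansion} for holomorphic $f$, with coefficients that are holomorphic on all of $\bt(\Omega)$, critical values included.

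The permutation group was studied in \cite{BGMS}, where a description was obtained away from the critical values. The general case was settled by Biswas, Datta, Ghosh and Shyam Roy \cite{BDGS}, who call the holomorphic version of \eqref{expansion} the \emph{analytic Chevalley-Shephard-Todd Theorem}, or analytic CST. The purpose of this note is to give a simpler proof of their theorem and of the realization they deduce from it. The contents are as follows.

\begin{enumerate}[leftmargin=*]
\item[1.] {\sf Analytic CST}. Theorems \ref{main} and \ref{free} contain \cite[Theorems 3.1, 3.2, 3.12 and Subsection 3.1.1]{BDGS}. They hold for every $G$-invariant open set and every basis $p_1,\ldots,p_d$.

\item[2.] {\sf Estimates for the coefficients}. The same proof bounds the $g_j$ locally by the values of $f$ on a compact set. The authors of \cite{BDGS} note in their Remark 6.2(1) that they had no direct proof of the resulting Hilbert space inequality, even for the Bergman space of the polydisc. We give one in Remark \ref{bergman}.

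\item[3.] {\sf Realization of reducing submodules}. Theorems \ref{real} and \ref{pieces} and Corollary \ref{equiv} recover the realization, rank and inequivalence results of \cite[Section 6]{BDGS}.
\end{enumerate}

We end the introduction by comparing methods. In \cite{BDGS} the coefficients are found by Cramer's rule, and the work lies in showing that one determinant divides another. This requires a degree count by Poincar\'e series, the factorization of the determinant along the reflecting hyperplanes, and Weierstrass division. Cartan's theory of quotient spaces is then used to descend to $\bt(\Omega)$, and a further determinant calculation, in two variables, produces the reproducing kernel. One can also approach analytic CST through the direct image of the structure sheaf under a finite flat map, at the cost of the theory of finite holomorphic maps \cite{GR}. We use none of these tools. We multiply the numerator and the denominator of the Cauchy kernel by the other $G$-translates of the denominator, apply the \emph{polynomial} theorem to both, and integrate.

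The ingredients of this argument have precedents. Taking a product over the group is the usual norm construction of invariant theory. Decomposing the Cauchy kernel in order to decompose a function is the idea behind the contour integral proof of Weierstrass division. In one variable it is also the basis of Nevanlinna's multicentric calculus \cite{N}, \cite[Section 3.2]{ANV}, which is the closest earlier argument known to us. In several variables, Alpay and Yger \cite[Section 3]{AY} expand holomorphic functions modulo a polynomial ideal by means of the Cauchy-Weil formula, with its B\'ezoutian matrices and analytic polyhedra. The point here is that the norm makes ordinary polydiscs sufficient.

\section{Preliminaries}

\subsection{Chevalley-Shephard-Todd Theorem}
A \emph{pseudoreflection} is an element $\sigma\in GL(n,\C)$ of finite order with $\operatorname{rank}(I-\sigma)=1$. Throughout, $G$ is a finite group generated by pseudoreflections and $d=|G|$. The following classical result is needed even to state analytic CST.

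\begin{thm}[{\cite{ST,Ch}, \cite[Chapter V, \S5]{B}}]\label{CST}
There are algebraically independent homogeneous polynomials $\theta_1,\ldots,\theta_n$ with $\C[\bz]^G=\C[\theta_1,\ldots,\theta_n]$, and $\C[\bz]$ is a free $\C[\bz]^G$-module of rank $d$.
\end{thm}

Fix such a map $\bt=(\theta_1,\ldots,\theta_n)$ and any basis $p_1,\ldots,p_d$ of this module. We write $\bu,\bv$ for points in the target of $\bt$. The next two lemmas are well known (for the first, compare \cite{R}); we include their short proofs.

\begin{lem}\label{open}
The map $\bt:\C^n\to\C^n$ is open and its fibres are the $G$-orbits. In particular, $\bt(U)\cap\bt(U')=\bt(U\cap U')$ for $G$-invariant sets $U,U'$.
\end{lem}

\begin{proof}
Given two orbits, average over $G$ a polynomial which is $0$ on one and $1$ on the other. The result is a polynomial in $\bt$, so $\bt$ separates orbits. For each $\bu$, the ideal $(\theta_1-u_1,\ldots,\theta_n-u_n)$ has codimension $d>0$ in $\C[\bz]$ by Theorem \ref{CST}. So $\bt$ is onto, by the Nullstellensatz. The coordinate $z_k$ is a root of the monic polynomial $\prod_{\sigma\in G}(t-(\sigma\bz)_k)$, whose coefficients are polynomials in $\bt(\bz)$. So $\bt$ is proper, hence closed. Finally, if $U$ is open, then $\bt(U)$ is the complement of the closed set $\bt(\C^n\setminus GU)$.
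\end{proof}

An orbit is \emph{free} if it has $d$ points. The points with free orbit are dense in $\C^n$, since they form the complement of finitely many proper subspaces.

\begin{lem}\label{orbit}
The restrictions of $p_1,\ldots,p_d$ to a free orbit form a basis of the space of all functions on that orbit.
\end{lem}

\begin{proof}
Every function on the orbit extends to a polynomial, and invariant polynomials are constant on the orbit. So the $d$ restrictions span this $d$-dimensional space.
\end{proof}

\subsection{Hilbert modules}
\begin{defn}
A Hilbert space $\HH$ of $\C^m$-valued holomorphic functions on a domain is an \emph{analytic Hilbert module} if
\begin{enumerate}
\item the point evaluations $E_{\bw}:\HH\to\C^m$ are bounded,
\item the $\C^m$-valued polynomials form a dense subspace of $\HH$, and
\item the multiplications $M_1,\ldots,M_n$ by the coordinate functions are bounded on $\HH$.
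\end{enumerate}
Condition (1) says that $\HH$ has a reproducing kernel, namely $K(\bz,\bw)=E_{\bz}E_{\bw}^*$. The \emph{rank} of a Hilbert module is the least number of vectors generating a dense submodule.
\end{defn}

\begin{lem}\label{rank}
An analytic Hilbert module of $\C^m$-valued functions has rank $m$, and $\dim\bigcap_{k}\ker(M_k-w_k)^*=m$ at each point $\bw$ of the domain.
\end{lem}

\begin{proof}
The $m$ constant coordinate vectors generate. Since $E_{\bw}$ is bounded and onto, the values at $\bw$ of any generating set span $\C^m$. So the rank is $m$. The span of the ranges of the $M_k-w_k$ lies in $\ker E_{\bw}$ and contains the polynomials vanishing at $\bw$. These are dense in $\ker E_{\bw}$: if polynomials $q_l$ converge to $h\in\ker E_{\bw}$, so do the $q_l-q_l(\bw)$. Hence the joint kernel is $(\ker E_{\bw})^\perp$, of dimension $m$.
\end{proof}

\section{Analytic Chevalley-Shephard-Todd Theorem}

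In this section $\Omega$ is any $G$-invariant open subset of $\C^n$. The set $\bt(\Omega)$ is open by Lemma \ref{open}.

\begin{thm}\label{main}
For each $f\in\OO(\Omega)$ there are unique $g_1,\ldots,g_d\in\OO(\bt(\Omega))$ such that
\[
f=\sum_{j=1}^d p_j\,(g_j\circ\bt).
\]
Moreover, each point of $\bt(\Omega)$ has a neighbourhood $V$ for which there are a compact set $T\subset\Omega$ and a constant $C$, all independent of $f$, with
\begin{equation}\label{estimate}
\sup_V|g_j|\le C\sup_T|f|,\qquad 1\le j\le d.
\end{equation}
\end{thm}

\begin{thm}\label{free}
Each $G$-invariant $f\in\OO(\Omega)$ equals $g\circ\bt$ for a unique $g\in\OO(\bt(\Omega))$. The algebra $\OO(\Omega)$ is a free $\OO(\Omega)^G$-module of rank $|G|$, with basis $p_1,\ldots,p_d$.
\end{thm}

We first expand the Cauchy kernel. Put $\Delta(\bze,\bz)=\prod_{k=1}^n(\zeta_k-z_k)$. Theorem \ref{CST}, applied to the coefficient of each monomial in $\bze$, gives polynomials $D,N_1,\ldots,N_d$ in $(\bze,\bu)$ such that
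\[
\prod_{\sigma\in G}\Delta(\bze,\sigma\bz)=D(\bze,\bt(\bz)),\qquad
\prod_{\sigma\in G\setminus\{I\}}\Delta(\bze,\sigma\bz)=\sum_{j=1}^d p_j(\bz)N_j(\bze,\bt(\bz)).
\]
Dividing the second identity by the first, we get
\begin{equation}\label{kernel}
\frac1{\Delta(\bze,\bz)}=\sum_{j=1}^d p_j(\bz)\,\frac{N_j(\bze,\bt(\bz))}{D(\bze,\bt(\bz))}
\qquad\text{whenever } D(\bze,\bt(\bz))\ne0.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\emph{Uniqueness.} Suppose that $\sum_j p_j\,(g_j\circ\bt)=0$ on $\Omega$. Each $g_j\circ\bt$ is constant on orbits, so it vanishes on every free orbit in $\Omega$ by Lemma \ref{orbit}. By continuity it vanishes on $\Omega$.

\emph{Existence near an orbit.} Fix $\ba\in\Omega$, and let $S\subset\C$ be the finite set of all coordinates of all points of $G\ba$. Choose $r>0$ so small that the closed discs of radius $r$ about the points of $S$ are pairwise disjoint, and the closed polydiscs of radius $r$ about the points of $G\ba$ lie in $\Omega$. Let $W$ be the union of the corresponding open polydiscs, and $T$ the union of their distinguished boundaries, oriented as usual. None of the open discs meets any of the boundary circles, so $\Delta\ne0$ on $T\times W$. Moreover,
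\begin{equation}\label{cauchy}
f(\bz)=\frac1{(2\pi i)^n}\int_T\frac{f(\bze)\,d\bze}{\Delta(\bze,\bz)},\qquad\bz\in W.
\end{equation}
Indeed, the polydisc containing $\bz$ contributes $f(\bz)$ by Cauchy's formula. For any other polydisc, some $z_k$ lies outside its $k$-th closed disc, and the integral in $\zeta_k$ is zero.

Let $U=\bigcap_{\sigma\in G}\sigma W$, a $G$-invariant open neighbourhood of $\ba$ in $\Omega$. If $\bz\in U$, then every $\sigma\bz$ lies in $W$. Hence $D\ne0$ on $T\times\bt(U)$, and
\begin{equation}\label{formula}
g_j(\bu)=\frac1{(2\pi i)^n}\int_T f(\bze)\,\frac{N_j(\bze,\bu)}{D(\bze,\bu)}\,d\bze
\end{equation}
is holomorphic on the open set $\bt(U)$. Substituting \eqref{kernel} into \eqref{cauchy} gives $f=\sum_j p_j\,(g_j\circ\bt)$ on $U$.

\emph{Conclusion.} The sets $U$ cover $\Omega$. If $U$ and $U'$ are two of them, then uniqueness, applied to $U\cap U'$, shows that the two sets of coefficients agree on $\bt(U\cap U')=\bt(U)\cap\bt(U')$. So the $g_j$ are well defined on $\bt(\Omega)$. Formula \eqref{formula} gives \eqref{estimate} for any neighbourhood $V$ of $\bt(\ba)$ with compact closure in $\bt(U)$.
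\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{free}}]
Let $f$ be invariant, and average its expansion over $G$. The average of $p_j$ is $q_j\circ\bt$ for some polynomial $q_j$, so $f=g\circ\bt$ with $g=\sum_j q_jg_j$. Clearly $f$ determines $g$ on $\bt(\Omega)$. Thus $\OO(\Omega)^G=\{g\circ\bt:g\in\OO(\bt(\Omega))\}$, and the second assertion is Theorem \ref{main}.
\end{proof}

\begin{ex}
For the group of $m$-th roots of unity acting on $\C$, take $\theta(z)=z^m$ and the basis $1,z,\ldots,z^{m-1}$. Then \eqref{kernel} is the familiar identity
\[
\frac1{\zeta-z}=\sum_{j=0}^{m-1}z^j\,\frac{\zeta^{m-1-j}}{\zeta^m-z^m}.
\]
\end{ex}

\section{Decomposition of an analytic Hilbert module}

From now on $\Omega$ is a $G$-invariant domain. The material of this section is standard representation theory. Let $\wG$ be the set of classes of irreducible representations of $G$, and choose a unitary matrix representation $(\pi_\varrho^{ij})$ in each class $\varrho$. On $\OO(\Omega)$ define $R_\sigma f=f\circ\sigma^{-1}$ and
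\[
\PP_\varrho^{ij}=\frac{\deg\varrho}{|G|}\sum_{\sigma\in G}\pi_\varrho^{ji}(\sigma^{-1})R_\sigma,\qquad
\PP_\varrho=\sum_{i=1}^{\deg\varrho}\PP_\varrho^{ii}.
\]
These operators commute with multiplication by invariant functions. By \cite[\S\S2.6--2.7]{S},
\begin{equation}\label{units}
\PP_\varrho^{ij}\PP_{\varrho'}^{kl}=\delta_{\varrho\varrho'}\delta_{jk}\PP_\varrho^{il},\qquad\sum_{\varrho\in\wG}\PP_\varrho=I,
\end{equation}
and on a finite dimensional $G$-stable subspace the rank of $\PP_\varrho^{ii}$ is the multiplicity of $\varrho$.

Let $\HH\subseteq\OO(\Omega)$ be an analytic Hilbert module whose kernel is \emph{$G$-invariant}, that is, $K(\sigma\bz,\sigma\bw)=K(\bz,\bw)$ for all $\sigma\in G$. Then $R_\sigma K(\cdot,\bw)=K(\cdot,\sigma\bw)$, so $R_\sigma$ permutes the kernel functions and preserves their inner products. Its restriction to their span extends to a unitary on $\HH$. This unitary is $R_\sigma$, because norm convergence implies pointwise convergence. It follows that $(\PP_\varrho^{ij})^*=\PP_\varrho^{ji}$ on $\HH$, and \eqref{units} gives orthogonal decompositions
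\begin{equation}\label{decomp}
\HH=\bigoplus_{\varrho\in\wG}\PP_\varrho\HH=\bigoplus_{\varrho\in\wG}\bigoplus_{i=1}^{\deg\varrho}\PP_\varrho^{ii}\HH
\end{equation}
into reducing submodules over $\C[\bz]^G$.

The following lemma is essentially due to Chevalley \cite{Ch}.

\begin{lem}\label{adapted}
The basis $p_1,\ldots,p_d$ can be chosen as a union of subsets, one for each pair $(\varrho,i)$, which consists of $\deg\varrho$ elements of $\PP_\varrho^{ii}\C[\bz]$.
\end{lem}

\begin{proof}
Choose, degree by degree, a graded $G$-stable complement $F$ to the ideal $(\theta_1,\ldots,\theta_n)$ in $\C[\bz]$. It has dimension $d$ by Theorem \ref{CST}, and induction on the degree shows that it generates $\C[\bz]$ over $\C[\bz]^G$. Any $d$ generators of a free module of rank $d$ form a basis, so every linear basis of $F$ is a module basis. By Lemma \ref{orbit}, restriction to a free orbit identifies $F$ with the regular representation. Hence $F=\bigoplus_{\varrho,i}\PP_\varrho^{ii}F$ with $\dim\PP_\varrho^{ii}F=\deg\varrho$. Take a basis of each summand.
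\end{proof}

\section{Realization of the reducing submodules}

For $f\in\OO(\Omega)$ let $\Gamma f=(g_1,\ldots,g_d)^{\rm tr}$ be the column of coefficients given by Theorem \ref{main}, and let $\bp$ be the row $(p_1,\ldots,p_d)$. Thus $\Gamma$ is linear and injective, and $f=\bp\cdot(\Gamma f\circ\bt)$.

\begin{thm}\label{real}
Let $\HH\subseteq\OO(\Omega)$ be an analytic Hilbert module with kernel $K$. Give $\wH=\Gamma\HH$ the norm which makes $\Gamma$ unitary. Then $\wH$ is an analytic Hilbert module of $\C^{|G|}$-valued functions on $\bt(\Omega)$, and $\Gamma M_{\theta_k}=M_k\Gamma$ for $1\le k\le n$. Its kernel $\KK$ satisfies
\[
K(\bz,\bw)=\bp(\bz)\,\KK(\bt(\bz),\bt(\bw))\,\bp(\bw)^*.
\]
\end{thm}

\begin{proof}
For compact $T\subset\Omega$, the uniform boundedness principle gives $\sup_T|f|\le C_T\|f\|$ for $f\in\HH$. By \eqref{estimate}, the point evaluations $\widetilde E_{\bu}$ on $\wH$ are therefore bounded. By uniqueness, $\Gamma$ maps $\C[\bz]$ onto $\C[\bu]\otimes\C^d$, which is thus dense in $\wH$. Also by uniqueness, $\Gamma(\theta_kf)=u_k\Gamma f$, so $M_k=\Gamma M_{\theta_k}\Gamma^{-1}$ is bounded. The kernel identity follows from $E_{\bz}=\bp(\bz)\widetilde E_{\bt(\bz)}\Gamma$.
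\end{proof}

\begin{thm}\label{pieces}
Suppose in addition that $K$ is $G$-invariant. Then $\PP_\varrho\HH$, as a Hilbert module over $\C[\bz]^G=\C[\bt]$, is unitarily equivalent to an analytic Hilbert module of $\C^{(\deg\varrho)^2}$-valued functions on $\bt(\Omega)$, with $M_{\theta_k}$ corresponding to $M_k$. The same holds for $\PP_\varrho^{ii}\HH$, with $\C^{\deg\varrho}$ in place of $\C^{(\deg\varrho)^2}$.
\end{thm}

\begin{proof}
Use the basis of Lemma \ref{adapted}. Let $P$ be $\PP_\varrho$ or $\PP_\varrho^{ii}$, and let $J=\{j:Pp_j=p_j\}$. Then $|J|$ is $(\deg\varrho)^2$ or $\deg\varrho$ respectively, and $Pp_j=0$ for $j\notin J$. Since $P$ commutes with multiplication by invariant functions,
\[
P\sum_{j=1}^d p_j\,(g_j\circ\bt)=\sum_{j\in J}p_j\,(g_j\circ\bt).
\]
So the orthogonal projection $\Gamma P\Gamma^{-1}$ simply deletes the components outside $J$, and $\Gamma P\HH$ is the closed subspace of $\C^J$-valued functions in $\wH$. It inherits bounded evaluations and bounded multiplications from $\wH$. Applying the projection to the dense subspace $\C[\bu]\otimes\C^d$ shows that $\C[\bu]\otimes\C^J$ is dense in it.
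\end{proof}

As the summands in \eqref{decomp} are orthogonal, the proof also shows that in this basis $\KK$ is block diagonal, the blocks being the kernels of these modules.

\begin{rem}\label{bergman}
Let $\Omega=\D^n$, let $G$ be the permutation group, and let $0<r<1$. In the proof of Theorem \ref{main} one may take $W=U=r\D^n$ and the single torus $T=\{|\zeta_1|=\cdots=|\zeta_n|=r\}$. On $T$ the Bergman kernel satisfies $K(\bze,\bze)=\pi^{-n}(1-r^2)^{-2n}$. Hence \eqref{formula} gives, for $\bu\in\bt(r\D^n)$,
\[
|g_j(\bu)|\le\frac{r^n}{\pi^{n/2}(1-r^2)^n}\,\max_{\bze\in T}\left|\frac{N_j(\bze,\bu)}{D(\bze,\bu)}\right|\,\Big(\int_{\D^n}|f|^2\,dV\Big)^{1/2}.
\]
This is the inequality discussed in \cite[Remark 6.2(1)]{BDGS}. The constant must depend on $\bu$, since the Bergman space contains unbounded functions.
\end{rem}

\subsection{Rank and unitary equivalence}

\begin{cor}\label{equiv}
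Let $\HH\subseteq\OO(\Omega)$ be an analytic Hilbert module with a $G$-invariant kernel, regarded as a module over $\C[\bz]^G$.
\begin{enumerate}
\item The ranks of $\HH$, $\PP_\varrho\HH$ and $\PP_\varrho^{ii}\HH$ are $|G|$, $(\deg\varrho)^2$ and $\deg\varrho$ respectively. In each case the rank equals the dimension of the joint kernel of the operators $(M_{\theta_k}-\theta_k(\bw))^*$ on that module, for every $\bw\in\Omega$. In particular, no summand in \eqref{decomp} is zero.
\item If $\deg\varrho\ne\deg\varrho'$, then $\PP_\varrho\HH$ is not unitarily equivalent to $\PP_{\varrho'}\HH$, and $\PP_\varrho^{ii}\HH$ is not unitarily equivalent to $\PP_{\varrho'}^{jj}\HH$ for any $i,j$.
\item For fixed $\varrho$, the modules $\PP_\varrho^{ii}\HH$, $1\le i\le\deg\varrho$, are unitarily equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorems \ref{real} and \ref{pieces} and Lemma \ref{rank}. Part (2) follows because rank is a unitary invariant. For (3), the relations \eqref{units} and $(\PP_\varrho^{ij})^*=\PP_\varrho^{ji}$ show that $\PP_\varrho^{ij}$ is a unitary from $\PP_\varrho^{jj}\HH$ onto $\PP_\varrho^{ii}\HH$, and it commutes with $\mathbf M_{\bt}$.
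\end{proof}

\end{document}
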